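# Two contractions and the attractor theorem for quantum Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novotný, Alber and Jex described the long-time behaviour of an iterated quantum operation, constructed a dual basis for its attractor space, and related that space to the Kraus operators. We give a short proof at full strength. The two hypotheses of their structure theory say that left and right multiplication by the Kraus operators are contractions $L$ and $R$ between the same Hilbert spaces. The Heisenberg evolution is $L^*R$, and the Schrödinger evolution is similar to $R^*L$. The duality, the Kraus equations and their exact converse then follow together from writing one inner product in three ways. The proof uses neither the operator Schwarz inequality nor the Jordan normal form.

## 1. The theorem

Let $M$ be the space of complex $d\times d$ matrices, with inner product $(X,Z)=\operatorname{Tr}(X^*Z)$. All inner products are conjugate-linear in the first variable. A *quantum operation* and its adjoint are maps

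$$
\Phi(X)=\sum_{j=1}^k A_jXA_j^*,\qquad \Phi^\dagger(Y)=\sum_{j=1}^k A_j^*YA_j,\qquad\text{with }\ \Phi^\dagger(I)\le I .
$$

Throughout, $\lambda$ and $\mu$ are complex numbers of modulus one. Put

$$
E_\lambda=\operatorname{Ker}(\Phi-\lambda),\qquad F_\lambda=\operatorname{Ker}(\Phi^\dagger-\bar\lambda)=\operatorname{Ran}(\Phi-\lambda)^\perp .
$$

The *attractor space* is $\bigoplus_\lambda E_\lambda$. We use three immediate facts.

- By rank–nullity, $\dim E_\lambda=\dim F_\lambda$.
- The map $X\mapsto X^*$ sends $E_\lambda$ onto $E_{\bar\lambda}$ and $F_\lambda$ onto $F_{\bar\lambda}$.
- $\operatorname{Ran}(\Phi-\lambda)$ contains every generalized eigenspace for an eigenvalue other than $\lambda$, since $\Phi-\lambda$ is invertible there.

**Theorem 1** (Novotný–Alber–Jex [1]). *Let $\Phi$ be a quantum operation.*

**(a) Asymptotics.** *Every eigenvalue of $\Phi$ has modulus at most one, and $E_\lambda\cap\operatorname{Ran}(\Phi-\lambda)=\{0\}$. Given bases $(X_{\lambda,i})_i$ of the spaces $E_\lambda$, there are unique $X^{\lambda,i}\in F_\lambda$ with $(X^{\lambda,i},X_{\mu,l})=\delta_{\lambda\mu}\delta_{il}$. They are orthogonal to all generalized eigenvectors with eigenvalue of modulus less than one. For every $X\in M$,*

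$$
\Phi^n(X)-\sum_{\lambda,i}\lambda^n\,(X^{\lambda,i},X)\,X_{\lambda,i}\longrightarrow0\qquad(n\to\infty). \tag{1}
$$

*Suppose in addition that $\rho$ is positive definite and $\Phi(\rho)\le\rho$.*

**(b) Duality.** *For every $X\in M$,*

$$
X\in E_\lambda\iff X\rho^{-1}\in F_\lambda\iff \rho^{-1}X\in F_\lambda\iff\rho^{-1}X\rho\in E_\lambda .
$$

**(c) Dual basis.** *For the inner product $(X,Z)_\rho=\operatorname{Tr}(X^*Z\rho^{-1})$, the space $E_\lambda$ is orthogonal to $\operatorname{Ran}(\Phi-\lambda)$ and to every $E_\mu$ with $\mu\ne\lambda$. If the bases in (a) are orthogonal for this inner product, then*

$$
X^{\lambda,i}=\frac{X_{\lambda,i}\,\rho^{-1}}{(X_{\lambda,i},X_{\lambda,i})_\rho}.
$$

**(d) Kraus equations.** *If $X\in E_\lambda$, then both $Y=X\rho^{-1}$ and $Y=\rho^{-1}X$ satisfy*

$$
A_jY=\lambda YA_j,\qquad A_j^*Y=\bar\lambda YA_j^*\qquad\text{for all }j.
$$

*The converse holds if $\Phi(\rho)=\rho$ or $\Phi^\dagger(I)=I$.*

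**(e) Products.** *If $X_1\in E_\lambda$ and $X_2\in E_\mu$, then $X_1X_2\rho^{-1}\in E_{\lambda\mu}$.*

In the arXiv numbering of [1], part (a) is Theorems III.1–III.2, part (b) is Theorem IV.1, and part (c) is Theorems IV.2–IV.3. Parts (d) and (e) are Theorem V.2 and Corollary V.3, with the converse in the form stated in [2, Theorem V.1]. In [1], part (e) carries the extra hypothesis $\Phi(\rho)=\rho$.

## 2. Earlier proofs and what is new

**Part (a).** The standard proof combines boundedness of the powers of $\Phi$ with the Jordan normal form; see Wolf [3, Proposition 6.2].

**Parts (b)–(e) in full generality.** The proof in [1] has three separate stages.

1. The operator Schwarz inequality shows that a weighted version of $\Phi$ is a contraction. Equality arguments then give (b).
2. A sum of squares with two weights is expanded. The result is applied to $\Phi$ and, using (b), to $\Phi^\dagger$. This gives the Kraus equations.
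3. Further computations give the converse and (e) when $\Phi(\rho)=\rho$.

The sequel [2] quotes these results from [1].

**The trace-preserving case.** The shortest argument we know is the one presented by Bhat, Kar and Talwar [4, Theorem 2.6 and Corollary 2.8]. Related statements are [5, Proposition 1], [6] and [7, Theorem 4.25]. For $Y\in F_\lambda$, the operator Schwarz inequality and the faithful invariant state give $\Phi^\dagger(Y^*Y)=Y^*Y$. An operator-valued sum of squares is then expanded to get the Kraus equations. This describes $F_\lambda$, and passing to $E_\lambda$ takes a further argument. For a recent survey, see [11].

**The present proof.** Our contribution is to derive (b)–(e) from a single equivalence.

**Theorem 2.** *Let $\Phi$ be a quantum operation, and let $\rho>0$ satisfy $\Phi(\rho)\le\rho$. For every $Y\in M$,*

$$
Y\rho\in E_\lambda\iff Y\in F_\lambda\iff\Big(A_jY=\lambda YA_j\ \text{ for all } j,\ \text{ and }\ \Phi^\dagger(I)Y=Y\Big).
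$$

The three conditions turn out to be the same scalar equation. This one observation replaces all three stages above. It needs no operator Schwarz inequality and no operator-valued sum of squares. The two pictures and the two directions of implication are treated at once, and loss of trace needs no separate treatment.

The result is also sharper than in [1]. Theorem 2 is an exact converse to (d) with no extra hypothesis, it uses one family of Kraus equations instead of four, and it gives (e) without assuming $\Phi(\rho)=\rho$. The condition $\Phi^\dagger(I)Y=Y$ cannot be omitted: the single Kraus operator $I/\sqrt2$ commutes with everything, yet $E_1=\{0\}$.

Part (a) leaves less room for simplification. We keep the standard boundedness argument and replace the Jordan form, with its estimates for powers of Jordan blocks, by a triangle inequality.

**Credit for the ingredients.** The closest antecedent is Lemma 1 of Pérez-García, Wolf, Sanz, Verstraete and Cirac [8]. It obtains an intertwining relation for matrix product states from equality in the Cauchy–Schwarz inequality. The map $L$ below is multiplication by the usual Stinespring column, and $R$ is related to the dual Kraus operators of [9]. The point here is that $L$ and $R$ factor both evolutions, so that this equality case yields the whole structure theorem. No result from these papers is used below.

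## 3. Proof of Theorem 2 and of parts (b)–(e)

If $u,v$ are vectors of norm at most $r$ in a Hilbert space, then

$$
\langle u,v\rangle=r^2\iff u=v\ \text{ and }\ \|v\|=r. \tag{2}
$$

Indeed, $\langle u,v\rangle=r^2$ gives $\|u-v\|^2=\|u\|^2+\|v\|^2-2r^2\le0$, and the rest is clear.

**Lemma.** *Let $L,R:H\to K$ be linear contractions between Hilbert spaces. For $y\in H$,*

$$
R^*Ly=\lambda y\iff L^*Ry=\bar\lambda y\iff\big(Ly=\lambda Ry\ \text{ and }\ \|Ly\|=\|y\|\big).
$$

*Proof.* We have

$$
\langle\lambda y,\,R^*Ly\rangle=\langle\lambda L^*Ry,\,y\rangle=\langle\lambda Ry,\,Ly\rangle ,
$$

and all six vectors have norm at most $\|y\|$. By (2), each of the three conditions says that this number equals $\|y\|^2$. ∎

*Proof of Theorem 2.* Let $H$ be $M$ with the inner product $\langle Y,Z\rangle=\operatorname{Tr}(Y^*Z\rho)$. Let $K$ be the orthogonal sum of $k$ copies of $H$, and define

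$$
LY=(A_1Y,\dots,A_kY),\qquad RY=(YA_1,\dots,YA_k).
$$

The hypotheses $\Phi^\dagger(I)\le I$ and $\Phi(\rho)\le\rho$ say that these are contractions:

$$
\|LY\|^2=\operatorname{Tr}\big(\Phi^\dagger(I)\,Y\rho Y^*\big)\le\|Y\|^2,\qquad
\|RY\|^2=\operatorname{Tr}\big(Y\,\Phi(\rho)\,Y^*\big)\le\|Y\|^2. \tag{3}
$$

Equality holds in the first exactly when $(I-\Phi^\dagger(I))^{1/2}Y\rho^{1/2}=0$, that is, when $\Phi^\dagger(I)Y=Y$.

By cyclicity of the trace, $\langle AY,Z\rangle=\langle Y,A^*Z\rangle$ and $\langle YA,Z\rangle=\langle Y,Z\rho A^*\rho^{-1}\rangle$. Hence

$$
R^*LY=\Phi(Y\rho)\rho^{-1},\qquad L^*RY=\Phi^\dagger(Y).
$$

Theorem 2 is now the Lemma. ∎

Parts (b)–(e) of Theorem 1 can be read off.

**(b)** Theorem 2 with $Y=X\rho^{-1}$ shows that the first two conditions are equivalent. With $Y=\rho^{-1}X$ it shows that the last two are. Taking adjoints links them:

$$
X\in E_\lambda\iff X^*\in E_{\bar\lambda}\iff X^*\rho^{-1}\in F_{\bar\lambda}\iff\rho^{-1}X\in F_\lambda .
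$$

**(c)** We have $(X,Z)_\rho=(X\rho^{-1},Z)$. For $X\in E_\lambda$, part (b) gives $X\rho^{-1}\in F_\lambda=\operatorname{Ran}(\Phi-\lambda)^\perp$. This range contains $E_\mu$ for $\mu\neq\lambda$, so both orthogonality statements follow. The proposed matrices $X^{\lambda,i}$ therefore lie in $F_\lambda$ and satisfy the biorthogonality relations that define the dual vectors in (a).

**(d)** Both choices of $Y$ lie in $F_\lambda$, so $A_jY=\lambda YA_j$. Since $Y^*\in F_{\bar\lambda}$, also $A_jY^*=\bar\lambda Y^*A_j$, and taking adjoints gives the second equation.

Conversely, suppose $Y=X\rho^{-1}$ satisfies $LY=\lambda RY$. Either extra hypothesis makes one of $L,R$ an isometry, by (3). So $\|LY\|=\|Y\|$, and the Lemma gives $X\in E_\lambda$.

**(e)** The third condition of Theorem 2 shows that $F_\lambda F_\mu\subseteq F_{\lambda\mu}$. Thus $(\rho^{-1}X_1)(X_2\rho^{-1})\in F_{\lambda\mu}$, and (b) gives $X_1X_2\rho^{-1}\in E_{\lambda\mu}$. ∎

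## 4. Proof of part (a)

This section is independent of Section 3, and norms are Hilbert–Schmidt norms.

Each $\Phi^n$ sends density matrices to positive semidefinite matrices of trace at most one. Density matrices span $M$, so every orbit $(\Phi^nX)_n$ is bounded. In particular, all eigenvalues have modulus at most one. If $X=(\Phi-\lambda)Z$ lies in $E_\lambda$, then

$$
\Phi^nZ=\lambda^nZ+n\lambda^{n-1}X,
$$

and boundedness forces $X=0$.

Thus $E_\lambda\cap F_\lambda^\perp=\{0\}$. As $E_\lambda$ and $F_\lambda$ have equal dimension, each basis of $E_\lambda$ has a unique dual basis in $F_\lambda$. The other orthogonality claims follow from $F_\lambda=\operatorname{Ran}(\Phi-\lambda)^\perp$.

The expression in (1) is $\Phi^nZ$, where

$$
Z=X-\sum_{\lambda,i}(X^{\lambda,i},X)\,X_{\lambda,i}.
$$

This $Z$ is orthogonal to every $F_\lambda$, so it lies in the invariant subspace $W=\bigcap_\lambda\operatorname{Ran}(\Phi-\lambda)$. Since $W$ meets each $E_\lambda$ only in $0$, the eigenvalues $z_1,\dots,z_m$ of $\Phi|_W$, listed with multiplicity, satisfy $|z_l|<1$.

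Let $p(V)=\limsup_n\|\Phi^nV\|$. This is a finite seminorm with $p(\Phi V)=p(V)$, so $p((\Phi-z)V)\ge(1-|z|)\,p(V)$. By the Cayley–Hamilton theorem on $W$,

$$
0=p\Big(\prod_{l}(\Phi-z_l)\,Z\Big)\ \ge\ \prod_l(1-|z_l|)\;p(Z).
$$

Hence $p(Z)=0$, which is (1). ∎

This completes the proof of Theorem 1.

## 5. Singular weights

The paper [1] also contains an auxiliary two-weight theorem and a discussion of operations without a positive definite subinvariant state. Neither is needed above, but the same maps $L$ and $R$ handle both.

For $\tau,\sigma\ge0$, put $\langle Y,Z\rangle_{\tau,\sigma}=\operatorname{Tr}(Y^*\tau Z\sigma)$, and extend this positive semidefinite form to $k$-tuples by summation. For arbitrary Kraus operators, cyclicity of the trace gives

$$
\|LY\|_{\tau,\sigma}=\|Y\|_{\Phi^\dagger(\tau),\sigma},\qquad
\|RY\|_{\tau,\sigma}=\|Y\|_{\tau,\Phi(\sigma)},\qquad
\langle RY,LY\rangle_{\tau,\sigma}=\big(\tau Y,\Phi(Y\sigma)\big). \tag{4}
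$$

The forward implication in (2) remains valid with conclusion $\|u-v\|=0$.

**Proposition 3** ([1, Theorem V.1]). *Let $\Phi$ be completely positive, not necessarily trace non-increasing. Suppose that $\rho>0$ and $\tau\ge0$ satisfy $\Phi(\rho)\le\rho$ and $\Phi^\dagger(\tau)\le\tau$. If $X\in E_\lambda$, then $\tau A_jX\rho^{-1}=\lambda\tau X\rho^{-1}A_j$ for all $j$.*

*Proof.* Take $Y=X\rho^{-1}$ and use the weights $\tau,\rho$. By (4), $LY$ and $\lambda RY$ have seminorm at most $\|Y\|$, and $\langle\lambda RY,LY\rangle=\|Y\|^2$. Hence $\tau^{1/2}(A_jY-\lambda YA_j)\rho^{1/2}=0$ for all $j$. Multiply by $\tau^{1/2}$ on the left and by $\rho^{-1/2}$ on the right. ∎

When there is no positive definite subinvariant state, [1, Section VI] restricts $\Phi$ to the support of a subinvariant state. The next formula covers all initial matrices. For trace-preserving maps, descriptions of this case by block decomposition are given in [5, 10].

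**Proposition 4.** *Let $\Phi$ be any quantum operation, and let $\omega=\lim_N\frac1N\sum_{n=0}^{N-1}\Phi^n(I)$. Then $\operatorname{Tr}(Y^*Z\omega)$ is an inner product on $F_\lambda$, and $Y\mapsto Y\omega$ is a bijection from $F_\lambda$ onto $E_\lambda$. If $(Y_{\lambda,i})_i$ are orthonormal bases for these inner products, then for every $X\in M$,*

$$
\Phi^n(X)-\sum_{\lambda,i}\lambda^n\operatorname{Tr}(Y_{\lambda,i}^*X)\,Y_{\lambda,i}\,\omega\longrightarrow0 .
$$

*Proof.* By (1), the limit $\omega$ exists and $\Phi(\omega)=\omega$. Clearly $\omega\ge0$. Take $\tau=I$ and omit it from the notation. For $Y\in F_\lambda$ and any $\sigma\ge0$, (4) and Cauchy–Schwarz give

$$
\|Y\|_\sigma^2=\langle\lambda RY,LY\rangle_\sigma\le\|Y\|_{\Phi(\sigma)}\,\|Y\|_\sigma .
$$

So $\|Y\|_\sigma^2\le\|Y\|_{\Phi(\sigma)}^2$. Iterating from $\sigma=I$ and averaging yields $\operatorname{Tr}(Y^*Y)\le\operatorname{Tr}(Y^*Y\omega)$. Thus the form is positive definite on $F_\lambda$, and $Y\mapsto Y\omega$ is injective there.

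For $\sigma=\omega$, (2) gives $A_jY\omega=\lambda YA_j\omega$. Multiplying on the right by $A_j^*$ and summing, we get $\Phi(Y\omega)=\lambda Y\Phi(\omega)=\lambda Y\omega$. The injection therefore maps $F_\lambda$ into $E_\lambda$, and it is onto because the dimensions agree. Finally, apply (1) with $X_{\lambda,i}=Y_{\lambda,i}\,\omega$ and $X^{\lambda,i}=Y_{\lambda,i}$. ∎
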